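# Units, clusters of cones, and a theorem of Gunnells and Sturm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unit-invariant fan in the positive chamber of a totally real field $F$ of degree $n$ determines an infinite sum of rational functions. Gunnells and Sturm showed that this sum equals $1/\mathrm N(x)$ at totally positive $x\in F$. We prove that it equals $1/\mathrm N(x)$ at every point of $\mathbf C^n$ where it converges absolutely, and we study the points where it does not converge. We also extend their theorem to all admissible simplicial decompositions of convex cones, with the characteristic function of the cone in place of $1/\mathrm N$.

## 1. Introduction

**1.1.** Fix a totally real field $F$ of degree $n\ge2$, embedded in $\mathbf R^n$ by its real places. The norm extends to $\mathbf C^n$ as the product of the coordinates, $\mathrm N(x)=x^{(1)}\cdots x^{(n)}$. Let $V$ have finite index in the group of totally positive units, and let $C$ be a $V$-invariant decomposition of $\Delta_\infty=(\mathbf R_{>0})^n$ into $F$-rational simplicial cones. A top-dimensional cone $t$ with generators $A_1,\dots,A_n$ determines the rational function
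$$
h^*(t)(x)=\frac1{|\det(A_1,\dots,A_n)|\,x_1\cdots x_n},\qquad\text{where } x=\sum x_iA_i .
$$
Our subject is the identity
$$
\sum_t h^*(t)(x)=\frac1{\mathrm N(x)}.\tag{$\bullet$}
$$
Terms with a pole at $x$ are first combined in finite groups, as explained in §2.3.

For example, take $F=\mathbf Q(\sqrt5)$ and the fan whose rays pass through the powers of $(3+\sqrt5)/2$. At $x=\sqrt5$ the identity reads
$$
-\frac2{\sqrt5}\Bigl(\frac1{2\cdot3}+\frac1{3\cdot7}+\frac1{7\cdot18}+\cdots\Bigr)=-\frac15 .
$$
For $n=2$ the sum telescopes. For $n\ge3$ the poles of its terms are dense in $\Delta_\infty$, so one cannot pass from one point to another by continuity.

**1.2.** The identity arises in Sczech's approach [Sc] to Satake's conjecture, which expresses special values of $L$-series of $F$ through intersection numbers of cusp divisors. Sczech proved that the sum converges absolutely for $x\in F$. (Our account of this preprint follows [GS].) Using this, Gunnells and Sturm [GS, Theorem 1] proved $(\bullet)$ for totally positive $x\in F$, by exhausting $\Delta_\infty$ with convex unions of cones from a refinement of $C$. They remark that absolute convergence fails on a dense set of real points. We know of no later improvement of their theorem.

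Related sums occur elsewhere. Hurwitz [Hur] evaluated sums of a dual kind for ternary quadratic forms; there the terms are positive and are the volumes of the cells of a tiling. For binary quadratic forms the analogue of $(\bullet)$ is a sum over a tree, and it can be evaluated by Kalinin's telescoping formulas [Kal]. In the theory of positive geometries, $h^*(t)$ is the canonical function of a simplex [ABL], and limits along increasing sequences of polytopes are considered in [MS].

**1.3.** We prove three theorems, stated in §2.4.

Theorem 1 removes all hypotheses on the point. The identity $(\bullet)$ holds wherever in $\mathbf C^n$ its left side converges absolutely. Since the sum has no preferred ordering, this is the whole range in which $(\bullet)$ has a meaning. Moreover, at every $x$ with $\mathrm N(x)\neq0$, the identity holds once the terms are collected in suitable blocks of bounded size.

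Theorem 2 removes the field. It extends the theorem of Gunnells and Sturm to any admissible simplicial fan in a convex cone. This covers the cones of Tsuchihashi's cusp singularities [Tsu], and all self-dual homogeneous cones with their arithmetic groups [AMRT], whether or not the quotient is compact.

Theorem 3 concerns the points of divergence. For $n\ge3$ the real ones form a set of Hausdorff dimension $n-1$. Points with nonzero algebraic coordinates can be among them exactly when $F$ has a subfield other than $\mathbf Q$ and $F$.

Here is the plan of the proofs, which use no results from [GS] or [Sc]. After some estimates on orbits (§3), we write each term as a Laplace transform, using the flipped cones of Lawrence [Law] and Varchenko [Var]. The divergence theorem then gives the identity almost everywhere (§4). A perturbation in an imaginary direction reaches the rational points (§5).

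To reach all points, we join two adjacent cones when $x$ is close to the span of their common wall (§6). The resulting clusters have bounded size, and all the poles near $x$ cancel inside them. Summing by clusters therefore produces a holomorphic function. We prove Theorem 3 in §7, and Theorems 1 and 2 in §8.

## 2. Notation and statement of the main results

**2.1.** Let $\Omega\subset\mathbf R^n$ be a nonempty open convex cone whose closure contains no line, and let $\Omega^*=\{y\mid\langle x,y\rangle\ge0\text{ for all }x\in\Omega\}$. The *characteristic function* of $\Omega$ [Vin] is
$$
\varphi(z)=\int_{\Omega^*}e^{-\langle z,y\rangle}\,dy .
$$
It is holomorphic on $\Omega+i\mathbf R^n$ and homogeneous of degree $-n$. For $\Omega=\Delta_\infty$ it equals $1/\mathrm N$.

Let $M\subset\mathbf R^n$ be a lattice, and call the points of $M\otimes\mathbf Q$ *rational*. Let $\Gamma\subset GL(M)$ be a group preserving $\Omega$. Its elements have determinant $\pm1$, so $\varphi$ is $\Gamma$-invariant.

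**Definition 1.** A fan $C$ of rational simplicial cones is *admissible* if $\Gamma$ permutes its cones with finitely many orbits and $\Omega\subset\bigcup_{\sigma\in C}\sigma\subset\overline\Omega$. It is *cocompact* if moreover the union is $\Omega\cup\{0\}$. A *good fan* is a cocompact admissible fan for $\Omega=\Delta_\infty$, $M=\mathbf Z_F$ and $\Gamma=V$, with $V$ as in §1.1.

Lemma 1 below shows that an admissible fan is locally finite in $\Omega$. Together with Dirichlet's unit theorem, this shows that our good fans are those of [GS].

We write $C(k)$ for the set of $k$-dimensional cones, and $\tau<\sigma$ if $\tau$ is a face of $\sigma$. Members of $C(1)$ are *rays* and members of $C(n-1)$ are *walls*. We put $\mathrm{St}(\sigma)=\{t\in C(n)\mid\sigma<t\}$.

A cone is *interior* if its relative interior lies in $\Omega$. If the span $\mathbf R\sigma$ meets $\Omega$, then $\sigma$ is interior, because a supporting hyperplane of $\Omega$ through a relative interior point of $\sigma$ would contain $\mathbf R\sigma$.

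If $\sigma$ is interior, then $\mathrm{St}(\sigma)$ is finite and projects to a complete fan in $\mathbf R^n/\mathbf R\sigma$. Hence every wall containing $\sigma$ is a facet of exactly two members of $\mathrm{St}(\sigma)$, and one can pass between any two members by crossing such walls.

We write $|z|$ for the euclidean norm and $\|\gamma\|$ for the operator norm. Constants implied by $\ll$ and $\asymp$ may depend on fixed data, but never on a varying cone or group element.

**2.2.** Let $A_\tau\in M$ be the primitive generator of the ray $\tau$. For $\sigma\in C(k)$, let $J_\sigma$ be the $k$-dimensional volume of the parallelepiped spanned by the generators of $\sigma$. For $t\in C(n)$ and $z\in\mathbf C^n$ write $z=\sum_{\tau<t}z_{t,\tau}A_\tau$, and put
$$
h^*(t)(z)=\frac1{J_t\prod_\tau z_{t,\tau}},\qquad |z|_t=\max_\tau|z_{t,\tau}|,\qquad\|t\|=\max_{|z|\le1}|z|_t .
$$
If $t=\gamma^{-1}t_0$, with $t_0$ in a fixed finite set of orbit representatives, then
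$$
h^*(t)(z)=h^*(t_0)(\gamma z),\qquad|z|_t\asymp|\gamma z|,\qquad\|t\|\asymp\|\gamma\|.\tag1
$$

Suppose that $t,t'$ share a wall $w$, and let $\tau,\tau'$ be their remaining rays. Then $A_\tau=-cA_{\tau'}+\sum_{\rho<w}a_\rho A_\rho$, where $c=J_t/J_{t'}$. Therefore
$$
z_{t',\tau'}=-c\,z_{t,\tau},\qquad z_{t',\rho}=z_{t,\rho}+a_\rho z_{t,\tau}.\tag2
$$

For a finite set $T\subset C(n)$ put $\Theta_T=\sum_{t\in T}h^*(t)$. Call $(t,\tau)$ a *boundary pair* of $T$ if $t\in T$ and the facet of $t$ opposite the ray $\tau$ belongs to no other member of $T$. The following cancellation is well known.

**Proposition 1.** *The function $\Theta_T(z)\prod z_{t,\tau}$, with the product taken over the boundary pairs of $T$, is a homogeneous polynomial.*

*Proof.* The terms have simple poles along hyperplanes. If a hyperplane comes from no boundary pair, then the cones of $T$ with a facet in it fall into adjacent pairs $t,t'$. By (2),
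$$
h^*(t)+h^*(t')=\frac1{J_tz_{t,\tau}}\Bigl(\prod_{\rho<w}\frac1{z_{t,\rho}}-\prod_{\rho<w}\frac1{z_{t,\rho}+a_\rho z_{t,\tau}}\Bigr),
$$
and this has no pole along $z_{t,\tau}=0$. ∎

**2.3.** Let $x\in\Omega$. If $C$ is cocompact, we allow any nonzero $x\in\mathbf C^n$. Each $t\in C(n)$ has a face spanned by the rays $\tau$ with $x_{t,\tau}\ne0$. Let $\mathcal U_x$ be the set of these faces. They are interior, and their stars partition $C(n)$. Those of dimension less than $n$ are the *singular cones* of $x$.

For $\sigma\in\mathcal U_x$ put $\Theta_\sigma=\Theta_{\mathrm{St}(\sigma)}$. Every boundary pair $(t,\tau)$ of $\mathrm{St}(\sigma)$ has $\tau<\sigma$, so $\Theta_\sigma$ is regular at $x$. As in [GS], we define
$$
S(C)(x)=\sum_{\sigma\in\mathcal U_x}\Theta_\sigma(x).
$$
If $x$ has no singular cones, this is just $\sum_th^*(t)(x)$.

**2.4.** Our results are as follows.

**Theorem 1.** *Let $C$ be a good fan and let $x\in\mathbf C^n$ be nonzero.*

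1. *If $S(C)(x)$ converges absolutely, then $\mathrm N(x)\ne0$ and $S(C)(x)=1/\mathrm N(x)$.*
2. *Assume only that $\mathrm N(x)\ne0$. Then $C(n)$ has a partition into sets $T$, each contained in the star of a ray, such that $\sum_T\Theta_T$ converges absolutely and uniformly to $1/\mathrm N$ on a neighborhood of $x$ in $\mathbf C^n$.*
3. *Let $D=\partial^n/\partial z^{(1)}\cdots\partial z^{(n)}$. For $x\in F^\times$ of any signature and every integer $s\ge1$, we have, with absolute convergence,*
$$
\sum_{\sigma\in\mathcal U_x}(D^{s-1}\Theta_\sigma)(x)=\frac{(-1)^{n(s-1)}((s-1)!)^n}{\mathrm N(x)^s}.
$$

**Theorem 2.** *Let $C$ be an admissible fan.*

1. *For every rational $x\in\Omega$, and for almost every $x\in\Omega$, the sum $S(C)(x)$ converges absolutely to $\varphi(x)$.*
2. *Let $x\in\Omega$, and suppose that $C$ is cocompact or that $x$ has finitely many singular cones. If $S(C)(x)$ converges absolutely, then it equals $\varphi(x)$.*

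We do not know whether part 2 also holds in the one remaining case, where $C$ is not cocompact and $x$ is an irrational point with infinitely many singular cones.

As an example, take the cone of positive ternary quadratic forms with Voronoi's fan [CS]. For the Gram matrix of a lattice $\Lambda\subset\mathbf R^3$, the top-dimensional cones correspond to the generating sets $\{v_0,\dots,v_3\}$ of $\Lambda$ with sum zero, taken up to sign. The coordinates in such a cone are the six numbers $-\langle v_i,v_j\rangle$. The classical integral $\int_{Y>0}e^{-\operatorname{tr}XY}\prod_{i\le j}dY_{ij}=\frac{\pi^2}2(\det X)^{-2}$, with a Jacobian factor $8$, then gives for almost every $\Lambda$
$$
\sum_{\pm\{v_0,\dots,v_3\}}\ \prod_{i<j}\frac1{\langle v_i,v_j\rangle}=\frac{4\pi^2}{\operatorname{vol}(\mathbf R^3/\Lambda)^4}.
$$

**Theorem 3.** *For a good fan $C$, let $E(C)$ be the set of nonzero $x\in\mathbf R^n$ at which $S(C)(x)$ does not converge absolutely.*

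1. *The Hausdorff dimension of $E(C)$ is at most $n-1$. If $n\ge3$, then $E(C)$ meets every nonempty open subset of $\Delta_\infty$ in a set of dimension exactly $n-1$.*
2. *If the only subfields of $F$ are $\mathbf Q$ and $F$, then $S(C)(x)$ converges absolutely for every good fan $C$ and every $x\in(\overline{\mathbf Q}^\times)^n$.*
3. *If $F$ has any other subfield, then $(2,1,\dots,1)\in E(C)$ for some good fan $C$.*

## 3. Orbits in a convex cone

**3.1.** In §§3–5, $C$ is any admissible fan. Fix a compact set $U\subset\Omega$, and put
$$
\nu(u)=\#\{\gamma\in\Gamma\mid u\in\gamma U\}.
$$

**Lemma 1.** *We have $|\gamma x|\asymp\|\gamma\|$ for $x\in U$ and $\gamma\in\Gamma$. The function $\nu$ is bounded and vanishes near $0$. Only finitely many cones of $C$ meet $U$.*

*Proof.* Fix $y_0$ in the interior of $\Omega^*$, so that $|u|\asymp\langle u,y_0\rangle$ on $\overline\Omega$. Choose $r>0$ such that $x\pm re\in\Omega$ for all $x\in U$ and all real unit vectors $e$. The two positive numbers $\langle\gamma(x\pm re),y_0\rangle$ have sum $2\langle\gamma x,y_0\rangle$. Hence $|\gamma(x\pm re)|\ll|\gamma x|$, and the first assertion follows.

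Since $\|\gamma\|\ge1$, the function $\nu$ vanishes near $0$. If $\gamma U$ meets $\gamma'U$, then $\|\gamma^{-1}\gamma'\|\ll1$. As $\Gamma\subset GL(M)$, this bounds $\nu$.

Finally, suppose that $x\in U$ and that $\gamma x=\sum u_iA_i$, with $u_i\ge0$, lies in a fixed cone of $C$. The $\gamma^{-1}A_i$ are nonzero lattice points of $\overline\Omega$, so
$$
\langle x,y_0\rangle=\sum u_i\langle\gamma^{-1}A_i,y_0\rangle\gg\sum u_i .
$$
Thus $\|\gamma\|\ll1$, which leaves finitely many $\gamma$. ∎

**Lemma 2.** *Let $A\in M\cap\overline\Omega$ be nonzero. Then $\varphi$ is strictly decreasing on $\Omega$ in the direction $A$, and $\int_{\mathbf R}\nu(u+sA)\,ds\ll1$ uniformly for $u\in\mathbf R^n$.*

*Proof.* The function
$$
-\partial_B\varphi(x)=\int_{\Omega^*}\langle B,y\rangle e^{-\langle x,y\rangle}dy
$$
is continuous and positive for $x\in\Omega$ and $B\in\overline\Omega\setminus\{0\}$. This proves the first assertion, and shows that $-\partial_B\varphi\gg|B|$ on $U$.

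Taking $B=\gamma^{-1}A$, a nonzero lattice point, we obtain $-\partial_A\varphi\gg1$ on all of $\Gamma U$. On the other hand, $\varphi$ is positive and bounded on $\Gamma U$. By monotonicity, the set of $s$ with $u+sA\in\Gamma U$ has bounded measure. Since $\nu$ is bounded, the lemma follows. ∎

**3.2.** Fix $p$ with $1-1/n<p<1$. For $\sigma\in C(k)$, let $m_\sigma$ be euclidean measure on $\mathbf R\sigma$. Let $x_1,\dots,x_k$ denote the coordinates of $x\in\mathbf R\sigma$ with respect to the generators $A_1,\dots,A_k$ of $\sigma$. Thus $dm_\sigma=J_\sigma\,dx_1\cdots dx_k$.

**Lemma 3.** *For $k=n-1$ and $k=n$,*
$$
\sum_{\sigma\in C(k)}\int_{U\cap\mathbf R\sigma}\bigl(J_\sigma|x_1\cdots x_k|\bigr)^{-p}\,dm_\sigma<\infty .
$$

*Proof.* It suffices to treat the cones $\sigma=\gamma^{-1}\sigma_0$ in one orbit. Since $|\det\gamma|=1$, the operator $\wedge^{n-1}\gamma^{-1}$ has norm $\|\gamma\|$. So for both values of $k$ we have $J_\sigma\ll\|\gamma\|^{n-k}\ll|\gamma x|^{n-k}$ for $x\in U$.

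The substitution $u=\gamma x$ preserves cone coordinates. It bounds the sum by a constant times
$$
\int_{\mathbf R\sigma_0}\nu(u)\,|u|^{(n-k)(1-p)}\,|u_1\cdots u_k|^{-p}\,du_1\cdots du_k .
$$
Consider the region where $\max_i|u_i|=|u_j|\in[R,2R]$. Integrate first over $u_j$ using Lemma 2, and then over the other variables. The result is
$$
\ll R^{(n-k)(1-p)}\,R^{-p}\,R^{(k-1)(1-p)}=R^{\,n-1-np}.
$$
The exponent is negative and $\nu$ vanishes near $0$, so the sum over dyadic $R$ converges. ∎

## 4. Flipped cones

**4.1.** Almost every $y\in\mathbf R^n$ satisfies $\langle A_\tau,y\rangle\ne0$ for all rays $\tau$. For such $y$, and $\sigma\in C$ with generators $A_i$, put
$$
\sigma_y=\Bigl\{\sum x_iA_i\Bigm|x_i\langle A_i,y\rangle>0\text{ for all }i\Bigr\},\qquad\operatorname{sgn}_\sigma(y)=\prod_i\operatorname{sign}\langle A_i,y\rangle .
$$
Note that $\langle x,y\rangle>0$ for $x\in\sigma_y$, when $\sigma\neq\{0\}$.

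**Lemma 4.** *For almost every $y$, we have $\sum_{\sigma\in C(k)}m_\sigma(U\cap\sigma_y)<\infty$ for $k=n-1,n$ and all compact $U\subset\Omega$.*

*Proof.* By exhaustion and homogeneity we may fix $U$ and assume $|y|\le1$. Fix $x\in U\cap\mathbf R\sigma$. If $x\in\sigma_y$, then $0<x_i\langle A_i,y\rangle\le\langle x,y\rangle\ll1$ for each $i$. This confines the orthogonal projection of $y$ on $\mathbf R\sigma$ to a parallelepiped of volume $\ll(J_\sigma|x_1\cdots x_k|)^{-1}$. The measure of the set of such $y$ is therefore
$$
\ll\min\bigl(1,(J_\sigma|x_1\cdots x_k|)^{-1}\bigr)\le(J_\sigma|x_1\cdots x_k|)^{-p}.
$$
By Fubini's theorem and Lemma 3, the sum in the statement is integrable over $|y|\le1$. ∎

**Proposition 2.** *For almost every $(x,y)\in\Omega\times\mathbf R^n$,*
$$
\sum_{t\in C(n)}\operatorname{sgn}_t(y)\,\mathbf 1_{t_y}(x)=\mathbf 1_{\Omega^*}(y).\tag3
$$

*Proof.* Fix $y$ as in Lemma 4. By the case $k=n$, the left side converges absolutely in $L^1_{\rm loc}(\Omega)$ to a function $f$.

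Let $w$ be the facet of $t$ opposite $\tau$, and let $\mathbf n_{t,w}$ be the outward unit normal of $t$ along $w$. The outward normal of $t_y$ along $w_y$ is $\operatorname{sign}\langle A_\tau,y\rangle\,\mathbf n_{t,w}$. So for a smooth vector field $X$ with compact support in $\Omega$, the divergence theorem gives
$$
\int f\operatorname{div}X\,dx=\sum_t\sum_{w<t}\operatorname{sgn}_w(y)\int_{w_y}\langle X,\mathbf n_{t,w}\rangle\,dm_w .
$$
The double sum converges absolutely, by the case $k=n-1$ of Lemma 4. A wall contributes only if its span meets $\Omega$. It is then interior, and so occurs twice, with opposite normals. Hence the sum is zero. The distributional gradient of $f$ vanishes, and $f$ is constant almost everywhere on $\Omega$.

If $y\in\Omega^*$, then $t_y$ is the interior of $t$, and the constant is $1$. Otherwise $\langle x,y\rangle<0$ on a nonempty open subset of $\Omega$. Every term vanishes there, and the constant is $0$. ∎

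**4.2.** We now take the Laplace transform of (3).

**Proposition 3.** *Almost every $v\in\Omega$ has no singular cones and satisfies*
$$
\sum_th^*(t)(z)=\varphi(z)\qquad\text{for all }z\in v+i\mathbf R^n,
$$
*with absolute convergence. Moreover $\sum_t\|t\|^{-n}<\infty$.*

*Proof.* Almost every $v$ avoids the spans of the countably many walls. By Lemma 3 with $k=n$, almost every $v$ has $\sum|h^*(t)(v)|^p<\infty$, and hence $\sum|h^*(t)(v)|<\infty$. We may also assume that (3) holds at $x=v$ for almost every $y$.

If $\operatorname{Re}z=v$, integrating in the variables $\langle A_\tau,y\rangle$ gives
$$
\int_{\mathbf R^n}\operatorname{sgn}_t(y)\,\mathbf 1_{t_y}(v)\,e^{-\langle z,y\rangle}dy=h^*(t)(z).
$$
The absolute value of the integrand has integral $|h^*(t)(v)|$. We may therefore multiply (3) by $e^{-\langle z,y\rangle}$ and integrate term by term.

The last assertion follows from $|h^*(t)(v)|\gg\|t\|^{-n}$. ∎

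## 5. Singular cones and rational points

**5.1.** We first transfer Proposition 3 to a prescribed point.

**Proposition 4.** *Let $x\in\Omega$, and suppose that*
$$
\sum_{\sigma\in\mathcal U_x}\ \sup_{u\in\mathbf R^n}|\Theta_\sigma(x+iu)|<\infty.\tag4
$$
*Then $S(C)(x)=\varphi(x)$.*

*Proof.* By Proposition 1, each $\Theta_\sigma$ is regular on $x+i\mathbf R^n$. By (4), the sum $\sum_\sigma\Theta_\sigma(x+iu)$ is continuous in $u$. For $v$ as in Proposition 3,
$$
\sum_\sigma\Theta_\sigma(x+iv)=i^{-n}\sum_th^*(t)(v-ix)=i^{-n}\varphi(v-ix)=\varphi(x+iv).
$$
For the last equality, note that $\lambda^n\varphi(\lambda(v-ix))$ is holomorphic on a convex open set of $\lambda$ containing $i$ and $\mathbf R_{>0}$, and is constant on $\mathbf R_{>0}$. Now let $v\to0$. ∎

**5.2.** To verify (4) we need a bound for $\Theta_\sigma$.

**Lemma 5.** *Let $P$ be a homogeneous differential operator of order $d\ge0$ with constant coefficients that commutes with $\Gamma$. Let $\sigma\in C(k)$ be interior, and let $x\in\mathbf R\sigma$ satisfy $r=\min_i|x_i|>0$. Then for all $u\in\mathbf R^n$,*
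$$
|(P\Theta_\sigma)(x+iu)|\ll\frac{r^{k-n-d}}{|x_1\cdots x_k|},
$$
*with a constant depending only on $C$ and $P$.*

*Proof.* By equivariance we may fix $\sigma$. Choose $b>0$ with $b\|t\|\le1/4$ for all $t\in\mathrm{St}(\sigma)$. On the complex ball $|z-x-iu|\le2br$, the coordinate of $z$ in any such $t$ along the generator $A_j$ of $\sigma$ has modulus at least $|x_j|/2$. By Proposition 1, $\Theta_\sigma$ is holomorphic on this ball.

Fix a unit vector $e$ with $e_{t,\tau}\ne0$ for all $t\in\mathrm{St}(\sigma)$ and all $\tau<t$. Let $|z-x-iu|\le br$. The affine functions $\lambda\mapsto(z+\lambda e)_{t,\tau}$ have at most $m=n\,\#\mathrm{St}(\sigma)$ zeros in all. Hence some circle about $0$, of radius less than $br$, stays at distance at least $br/(2m+2)$ from these zeros.

On that circle each $h^*(t)(z+\lambda e)$ is $O(r^{k-n}/|x_1\cdots x_k|)$. The maximum principle gives the same bound for $\Theta_\sigma(z)$, and Cauchy's estimates finish the proof. ∎

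**Lemma 6.** *Condition (4) holds at every rational $x\in\Omega$.*

*Proof.* The numbers $x_{t,\tau}$ are rational with a common denominator, so $r\gg1$ in Lemma 5. The stabilizer of $x$ is finite by Lemma 1. It therefore suffices to show, for each fixed $\sigma_0\in C(k)$, that $\sum|u_1\cdots u_k|^{-1}$ converges, where $u$ runs over the points of $\Gamma x\cap\mathbf R\sigma_0$ with all $u_i\ne0$.

The function $\varphi$ is constant on $\Gamma x$. So by Lemma 2, any $k-1$ coordinates of $u$ determine the remaining one. The points with $\max|u_i|\in[R,2R]$ thus contribute $O(R^{-1}\log^{k-1}(2+R))$, and the sum over dyadic $R\gg1$ converges. ∎

## 6. Clusters

**6.1.** In this section $C$ is cocompact, so every nonzero cone is interior. Let $q$ be the largest size of the star of a ray. Let $a\ge1$ bound all the numbers $c$ and $|a_\rho|$ in (2), for all ordered pairs of adjacent cones. Both bounds are finite, since there are finitely many orbits.

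**Definition 2.** Let $x\in\mathbf C^n$ be nonzero and let $0<\eta\le1/(4aq)$. In the notation of (2), *join* the adjacent cones $t,t'$ if
$$
|x_{t,\tau}|\le\eta|x|_t\quad\text{and}\quad|x_{t',\tau'}|\le\eta|x|_{t'} .
$$
The connected components of the resulting graph on $C(n)$ are the *$(x,\eta)$-clusters*.

**Lemma 7.** *Let $T$ be an $(x,\eta)$-cluster, and put $\kappa=\eta/(4a^2)$.*

1. *$T$ is a union of stars $\mathrm{St}(\sigma)$ with $\sigma\in\mathcal U_x$.*
2. *$T$ lies in the star of a ray, and $|x|_t\le2|x|_{t'}$ for all $t,t'\in T$.*
3. *Every boundary pair of $T$ satisfies $|x_{t,\tau}|\ge2\kappa|x|_t$.*

*Proof.* If $t,t'$ share a wall containing $\sigma\in\mathcal U_x$, then $x_{t,\tau}=x_{t',\tau'}=0$, so they are joined. Since $\mathrm{St}(\sigma)$ is connected through such walls, part 1 follows.

For part 2, take $t_0\in T$ and scale $x$ so that $|x|_{t_0}=1$. Choose a ray $\rho$ with $|x_{t_0,\rho}|=1$. Set $x_{t,\tau}=0$ when $\tau$ is not a ray of $t$. By (2), passing from $t$ to a cone joined to it changes each coordinate by at most $a\eta|x|_t$. After $j\le q$ steps from $t_0$, each coordinate has therefore changed by at most
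$$
(1+a\eta)^j-1\le e^{1/4}-1<\tfrac12 .
$$
In particular the coordinate along $\rho$ is still nonzero. So every cone within $q$ steps of $t_0$ belongs to $\mathrm{St}(\rho)$, and there are at most $q$ such cones.

A connected graph with more than $q$ vertices has more than $q$ vertices within $q$ steps of any given one. Hence these cones make up all of $T$. The same estimate gives $|x|_t\le2|x|_{t_0}$ for $t\in T$, and $t_0$ was arbitrary.

For part 3, let $t'\notin T$ be the cone across the wall. Either $|x_{t,\tau}|>\eta|x|_t$, or by (2)
$$
a|x_{t,\tau}|\ge|x_{t',\tau'}|>\eta|x|_{t'}\ge\frac{\eta}{1+a}|x|_t .
$$
Both cases give the claim. ∎

**6.2.** Put
$$
\mathcal D=\Bigl\{x\in\mathbf C^n\Bigm|\inf_t|x|_t/\|t\|>0\Bigr\}.
$$
This set is open. It contains $\Omega$, by (1) and Lemma 1.

**Proposition 5.** *There is a holomorphic function $G$ on $\mathcal D$ with the following properties.*

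1. *For every $x\in\mathcal D$ and every $\eta$, the sum $\sum_T\Theta_T$ over the $(x,\eta)$-clusters converges absolutely and uniformly to $G$ near $x$.*
2. *If $x\in\mathcal D$ and $S(C)(x)$ converges absolutely, then $S(C)(x)=G(x)$.*
3. *$G=\varphi$ on $\Omega$.*

*Proof.* Fix $x$ and $\eta$. Because $x\in\mathcal D$, the set
$$
W=\bigl\{z\bigm||z-x|_t\le\kappa|x|_t\text{ for all }t\bigr\}
$$
is a neighborhood of $x$ contained in $\mathcal D$. For $z\in W$ we have $|z|_t\le2|x|_t$ for all $t$. By Lemma 7(3), every boundary pair of every cluster satisfies
$$
|z_{t,\tau}|\ge\kappa|x|_t\ge\tfrac12\kappa|z|_t .\tag5
$$

Let $T$ be a cluster with $\ell$ boundary pairs, and let $t_0\in T$. By Proposition 1, $\Theta_T$ is a homogeneous polynomial of degree $\ell-n$ divided by the product of the $\ell$ forms in (5).

By Lemma 7(2), there are only finitely many possibilities for $(T,t_0)$ modulo $\Gamma$. So $\ell$ is bounded, and the numerator is $O(|z|_{t_0}^{\ell-n})$ uniformly in $T$. By (5) and Lemma 7(2), the denominator is $\gg|x|_{t_0}^\ell$ in modulus. Thus
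$$
\sup_W|\Theta_T|\ll|x|_{t_0}^{-n}\ll\|t_0\|^{-n}.
$$
By Proposition 3, $\sum_T\Theta_T$ converges absolutely and uniformly on $W$. Its sum $G_{x,\eta}$ is holomorphic near $x$.

Decreasing $\eta$ refines the partition into clusters, so $G(x):=G_{x,\eta}(x)$ does not depend on $\eta$. Now let $z\in W$ and $\eta'<\kappa/2$. By (5), each $(z,\eta')$-cluster lies in an $(x,\eta)$-cluster. Regrouping an absolutely convergent series gives
$$
G(z)=G_{z,\eta'}(z)=G_{x,\eta}(z).
$$
Hence $G$ is holomorphic, and part 1 holds.

Part 2 follows by regrouping, using Lemma 7(1). By part 2 and Proposition 3, $G=\varphi$ almost everywhere on $\Omega$. Part 3 follows by continuity. ∎

## 7. Points of divergence

**7.1.** In this section $C$ is a good fan. Let $t=\varepsilon^{-1}t_0$, with $\varepsilon\in V$ and $t_0$ an orbit representative. Then
$$
x_{t,\tau}=\sum_{j=1}^nB^{(j)}\varepsilon^{(j)}x^{(j)},\tag6
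$$
where $B$ belongs to the basis of $F$ that is dual, under the trace form, to the generators of $t_0$. Only finitely many $B$ occur, and no $B^{(j)}$ vanishes. So the linear form (6) has norm $\asymp\|\varepsilon\|\asymp\|t\|$, where $\|\varepsilon\|=\max_j\varepsilon^{(j)}$.

The number of units with $\|\varepsilon\|\le R$ is $O(\log^{n-1}(2+R))$, and $|\varepsilon x|\gg\|\varepsilon\|$ if $\mathrm N(x)\ne0$. Therefore
$$
\sum_t\|t\|^{-\delta}<\infty\ \text{ for all }\delta>0,\qquad(\mathbf C^\times)^n\subset\mathcal D.\tag7
$$

**Lemma 8.** *If $\mathrm N(x)\ne0$ and $|x_{t,\tau}|\ge1$ for all but finitely many pairs $\tau<t$, then $S(C)(x)$ converges absolutely.*

*Proof.* For all but finitely many $t$ we have $|h^*(t)(x)|\ll|x|_t^{-1}\ll\|t\|^{-1}$. Now apply (7). ∎

**7.2.** *Proof of Theorem 3(1).* By Lemma 8, a point of $E(C)$ lies in a coordinate hyperplane or in infinitely many of the slabs $|x_{t,\tau}|<1$. Within a bounded set, such a slab is covered by $O(\|t\|^{n-1})$ balls of radius $\|t\|^{-1}$. By (7), $E(C)$ has zero $(n-1+\delta)$-dimensional Hausdorff measure for every $\delta>0$.

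Now let $n\ge3$, and fix one $B$ in (6). The hyperplane $B^\perp$ meets $\Delta_\infty$, so after renumbering the places we may assume $B^{(1)}B^{(2)}<0$.

The units with $\varepsilon^{(1)}=\varepsilon^{(2)}$ lie in a proper subfield, so they form a group of rank at most $n/2-1$. The ratios $\varepsilon^{(1)}/\varepsilon^{(2)}$, for $\varepsilon\in V$, therefore form a group of rank at least $n/2>1$. This group is dense in $\mathbf R_{>0}$.

By Dirichlet's approximation theorem, the lattice $\log V$ has points arbitrarily far out along, and arbitrarily close to, the ray through $(n-2,n-2,-2,\dots,-2)$. So there are $\theta_k\in V$ with $\theta_k^{(2)}/\theta_k^{(1)}\to1$ and $\theta_k^{(j)}/\theta_k^{(1)}\to0$ for $j\ge3$.

Fix $x^{(2)},\dots,x^{(n)}>0$ and let $x^{(1)}$ vary in $\mathbf R_{>0}$. The zero of the form (6) for the unit $\varepsilon\theta_k$ tends to
$$
-\frac{B^{(2)}\varepsilon^{(2)}}{B^{(1)}\varepsilon^{(1)}}\,x^{(2)}
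$$
as $k\to\infty$. Hence the zeros of the polynomials $1/h^*(t)$ form a countable dense subset of this half-line.

For each $m\ge1$, the set where $\inf_t|1/h^*(t)|<1/m$ is thus open and dense in the half-line. By Baire's theorem, a dense set of points of the half-line have no singular cones and give unbounded terms. So the part of $E(C)$ in any open box of $\Delta_\infty$ projects onto an $(n-1)$-dimensional box, and has dimension at least $n-1$. ∎

**7.3.** We use two consequences of the subspace theorem [Eve, Theorems 1 and 2]. Let $L\subset\mathbf C$ be a number field and let $c_1,\dots,c_m\in L^\times$. Consider tuples $(u_1,\dots,u_m)$ of units of $L$, and let $H$ be the largest modulus of a conjugate of any $u_j$.

* (a) Up to a common factor, only finitely many tuples satisfy $\sum c_ju_j=0$ with no proper nonempty subsum vanishing.
* (b) For each $\delta>0$, we have $|\sum c_ju_j|\gg H^{-\delta}\max|u_j|$ for all tuples with no nonempty subsum vanishing.

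*Proof of Theorem 3(2).* For $i\ne j$, the homomorphism $\varepsilon\mapsto\varepsilon^{(i)}/\varepsilon^{(j)}$ is injective on $V$, since its kernel lies in a proper subfield, which must be $\mathbf Q$. A minimal vanishing subsum of (6) has at least two terms. By (a), only finitely many $\varepsilon$ give a vanishing subsum.

For the other units, (b) applies with $u_j=\varepsilon^{(j)}$ and $H=\|\varepsilon\|$. It gives $|x_{t,\tau}|\gg\|\varepsilon\|^{1/2}$, and Lemma 8 applies. ∎

**7.4.** *Proof of Theorem 3(3).* Let $K\subset F$ have degree $d$ with $1<d<n$. Then $n\ge2d$. We first construct a good fan containing a cone $\sigma$ whose span is $K\otimes\mathbf R$.

Take any good fan; these exist by [AMRT, Chapter II]. Multiply it by a totally positive element of $F$ so that $1$ lies in the interior of a top-dimensional cone $t_1$. Make stellar subdivisions at interior points $\beta_1=1,\beta_2,\dots,\beta_d\in K$ of $t_1$, chosen in turn as follows.

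Suppose that $\beta_1,\dots,\beta_i$ generate a cone $\sigma_i$ of the current subdivision. Choose $\beta_{i+1}\in K$ outside $\mathbf R\sigma_i$ and very close to $\beta_1+\dots+\beta_i$. The smallest cone containing $\beta_{i+1}$ then has $\sigma_i$ as a proper face. So the next subdivision creates the cone generated by $\beta_1,\dots,\beta_{i+1}$.

The boundary of $t_1$ is never subdivided, and $V$ acts freely on top-dimensional cones. The subdivision therefore extends $V$-equivariantly to a good fan $C$. Put $\sigma=\sigma_d$ and choose $t_0\in\mathrm{St}(\sigma)$.

Choose $\varepsilon\in V\cap K$ with $\alpha:=\varepsilon^{(1)}<1$, such that $\varepsilon>1$ at the other $d-1$ places of $K$. Its norm is $1$, so $\|\varepsilon\|\le1/\alpha$. For $x=(2,1,\dots,1)$ and $e_1=(1,0,\dots,0)$ we have
$$
\varepsilon^kx=\varepsilon^k+\alpha^ke_1 .
$$
The coordinates of $e_1$ in $t_0$ are the nonzero numbers $B^{(1)}$. The coordinates of $\varepsilon^k$ are rational with bounded denominators and have size $O(\alpha^{-k})$. The $n-d$ of them belonging to rays outside $\sigma$ vanish.

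So for large $k$ all the coordinates of $\varepsilon^kx$ are nonzero, and their product is
$$
O(\alpha^{k(n-d)}\alpha^{-kd})=O(1).
$$
Thus the terms $h^*(\varepsilon^{-k}t_0)(x)$ of $S(C)(x)$ do not tend to zero. ∎

## 8. Proof of the main theorems

**8.1.** *Proof of Theorem 2.* Part 1 follows from Proposition 3 for almost every point, and from Lemma 6 and Proposition 4 for rational points.

If $C$ is cocompact, part 2 is contained in Proposition 5. Suppose instead that $x$ has finitely many singular cones. Their contribution to (4) is finite by Lemma 5. Every other term satisfies $|h^*(t)(x+iu)|\le|h^*(t)(x)|$, because the forms $z_{t,\tau}$ have real coefficients. So absolute convergence at $x$ implies (4), and Proposition 4 applies. ∎

**8.2.** *Proof of Theorem 1.* By (7), the function $G$ of Proposition 5 is holomorphic on the connected open set $(\mathbf C^\times)^n$. It equals $1/\mathrm N$ on $\Delta_\infty$, and hence on all of $(\mathbf C^\times)^n$. Proposition 5 and Lemma 7 now give part 2. They also give part 1 when $\mathrm N(x)\ne0$.

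Suppose that $x\ne0$ and $\mathrm N(x)=0$, say $x^{(1)}=0$. Choose $\varepsilon\in V$ such that $\varepsilon^{(2)},\dots,\varepsilon^{(n)}$ are distinct and less than $1$. By (6), each coordinate of $x$ in $\varepsilon^{-k}t_0$ is a nontrivial linear combination of the $k$th powers of these numbers. It is therefore nonzero for large $k$, and tends to $0$. The terms of $S(C)(x)$ are then unbounded, which completes the proof of part 1.

Finally let $x\in F^\times$. The operator $D$ commutes with $V$, and the nonzero coordinates $x_{t,\tau}$ are bounded away from $0$. For $\sigma\in\mathcal U_x$ and $t\in\mathrm{St}(\sigma)$, Lemma 5 gives
$$
|(D^{s-1}\Theta_\sigma)(x)|\ll|x|_t^{-1}\ll\|t\|^{-1}.
$$
By (7), the series in part 3 converges absolutely, so we may group it by clusters. The series $\sum_T\Theta_T$ converges uniformly on a complex neighborhood of $x$, and can be differentiated term by term. The sum is therefore $D^{s-1}(1/\mathrm N)(x)$, which is the stated value. ∎
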